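\documentclass[a4paper,11pt]{article}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pres}[2]{\langle\, #1 \mid #2 \,\rangle}
\newcommand{\gp}[1]{\langle #1\rangle}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\outw}[1]{\xrightarrow{#1}}
\newcommand{\inw}[1]{\xleftarrow{#1}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{convention}{Notational convention}
\newtheorem*{excursion}{Excursion}

\title{A short proof of the Cuno--Williams theorem\\ on balanced digraph groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
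\noindent Cuno and Williams described the finite digraph groups that come from
digraphs of girth at least~4 with equally many vertices and arcs. Their proof
transforms presentations separately for each family of digraphs that can occur.
We replace these calculations by one argument with Sylow subgroups, which shows
that the group is cyclic, and one determinant, which gives its order. This also
improves their bound on the rank from~2 to~1.

\medskip\noindent\textbf{MSC classes:} 20F05 (primary), 20E06, 05C20 (secondary)
\end{abstract}

\section{Introduction}

Fix a cyclically reduced word $R(a,b)$ in which both $a$ and $b$ occur. A finite
digraph $\Lambda$, without loops or multiple arcs, then determines the
\emph{digraph group}
\[ G_\Lambda(R)=\pres{x_v\ (v\in V(\Lambda))}{R(x_u,x_v)\ ((u,v)\in A(\Lambda))}. \]
If $\Lambda$ has fewer arcs than vertices, this group has infinite
abelianization. The first case in which it can be finite is therefore the
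\emph{balanced} one, where the two numbers agree.

Pride \cite[Theorem~3]{Pride} determined when $G_\Lambda(R)$ is finite for
directed cycles of length at least~4; see also \cite[Lemma~3.4]{BW}. Cuno and
Williams \cite{CW} treated all balanced digraphs of girth at least~4. Later work
deals with digraphs having one more arc than vertices \cite{Cihan} and with strong
digraphs \cite{CihanW}. The aim of this paper is a shorter proof of the main
theorem of \cite{CW}, whose notation we keep.

\begin{convention}
Let $K=\pres{a,b}{R(a,b)}$ and write a cyclic permutation of $R$ as
$a^{\alpha_1}b^{\beta_1}\cdots a^{\alpha_k}b^{\beta_k}$ with non-zero exponents.
Put $\alpha=\alpha_1+\dots+\alpha_k$ and $\beta=-(\beta_1+\dots+\beta_k)$. The
greatest common divisors $(\alpha_1,\dots,\alpha_k)$ and $(\beta_1,\dots,\beta_k)$
are called $\delta_a$ and $\delta_b$.
\end{convention}

Connectedness, adjacency, paths, cycles and girth refer to the underlying
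undirected graph, in which two opposite arcs form a cycle of length~2. A
non-isolated vertex is a \emph{source} if no arc enters it and a \emph{sink} if no
arc leaves it. A \emph{leaf} is a vertex on exactly one arc. Deleting source
leaves, with their arcs, until none is left turns $\Lambda$ into a digraph
$\Lambda_s$. Doing the same with sink leaves gives $\Lambda_t$.

A connected balanced digraph has exactly one cycle $C$, and we call it
\emph{unicyclic}. An arc not on $C$ is \emph{inward} or \emph{outward} according
as it points towards $C$ or away from it. A \emph{tail} is a path attached to $C$
by one end. The theorem involves the following unicyclic digraphs, where
$m,\ell\geq1$ and $1\leq d\leq n/2$.
\begin{itemize}
\item $\Lambda(n)$ is the directed $n$-cycle. Adding a tail of $m$ outward arcs
gives $\Lambda(n;\outw{m})$, and adding a tail of $m$ inward arcs gives
$\Lambda(n;\inw{m})$. Prolonging these tails by $\ell$ arcs of the opposite kind
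gives $\Lambda(n;\outw{m},\inw{\ell})$ and $\Lambda(n;\inw{m},\outw{\ell})$.
\item $\Lambda(n,d)$ is the $n$-cycle formed by directed paths of lengths $d$ and
$n-d$ from a source to a sink. Adding a tail of $m$ outward arcs at the sink gives
$\Lambda(n,d;\outw{m})$, and adding a tail of $m$ inward arcs at the source gives
$\Lambda(n,d;\inw{m})$.
\end{itemize}

\begin{maintheorem}\label{thm:main}
Let $\Lambda$ be a non-empty finite digraph of girth $n\geq4$ with equally many
vertices and arcs, and suppose that $G=G_\Lambda(R)$ is finite. Put
$\gamma=\alpha^n-\beta^n$ and $\eta_d=(\alpha\beta)^{n-d}-(\alpha\beta)^d$. Then
$\alpha,\beta,\gamma$ are non-zero, $(\alpha,\beta)=1$, $a^\alpha=b^\beta$ in $K$,
and $G$ is non-trivial. Moreover, one of the following cases occurs, with
$m,\ell\geq1$ and $1\leq d<n/2$.
\begin{enumerate}
\item[\textup{(1)}] $|\alpha|\geq2$, $|\beta|\geq2$, and $\Lambda$ and $G$ are
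given by a row of the table below. In rows \textup{(d)--(f)} we also have
$\delta_a=\delta_b=1$ and $K\cong\Z$.
\[ \renewcommand{\arraystretch}{1.35}
\begin{array}{lll}
 & \Lambda & G\\ \hline
\textup{(a)} & \Lambda(n) & \Z_{|\gamma|}\\
\textup{(b)} & \Lambda(n;\outw{m}) & \Z_{|\beta^m\gamma|}\\
\textup{(c)} & \Lambda(n;\inw{m}) & \Z_{|\alpha^m\gamma|}\\
\textup{(d)} & \Lambda(n,1) & K/\ncl{a^{\alpha(\alpha^{n-2}-\beta^{n-2})}}
   \cong\Z_{|\alpha\beta(\alpha^{n-2}-\beta^{n-2})|}\\
\textup{(e)} & \Lambda(n;\outw{m},\inw{1}) & K/\ncl{b^{\beta^m\gamma}}
   \cong\Z_{|\alpha\beta^m\gamma|}\\
\textup{(f)} & \Lambda(n;\inw{m},\outw{1}) & K/\ncl{a^{\alpha^m\gamma}}
   \cong\Z_{|\alpha^m\beta\gamma|}
\end{array} \]
\item[\textup{(2)}] $|\alpha|=1$, $|\beta|\geq2$, and $\Lambda_s$ and $G$ are
given by a row of the left table below.
\item[\textup{(3)}] $|\alpha|\geq2$, $|\beta|=1$, and $\Lambda_t$ and $G$ are
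given by a row of the right table below.
\[ \renewcommand{\arraystretch}{1.35}
\begin{array}{lll}
 & \Lambda_s & G\\ \hline
\textup{(a)} & \Lambda(n) & \Z_{|\gamma|}\\
\textup{(b)} & \Lambda(n;\outw{m}) & \Z_{|\beta^m\gamma|}\\
\textup{(c)} & \Lambda(n,d) & \Z_{|\eta_d|}\\
\textup{(d)} & \Lambda(n,d;\outw{m}) & \Z_{|\beta^m\eta_d|}\\
\textup{(e)} & \Lambda(n;\inw{m},\outw{\ell}) & \Z_{|\beta^\ell\gamma|}
\end{array}
\qquad\qquad
\begin{array}{lll}
 & \Lambda_t & G\\ \hline
\textup{(a)} & \Lambda(n) & \Z_{|\gamma|}\\
\textup{(b)} & \Lambda(n;\inw{m}) & \Z_{|\alpha^m\gamma|}\\
\textup{(c)} & \Lambda(n,d) & \Z_{|\eta_d|}\\
\textup{(d)} & \Lambda(n,d;\inw{m}) & \Z_{|\alpha^m\eta_d|}\\
\textup{(e)} & \Lambda(n;\outw{m},\inw{\ell}) & \Z_{|\alpha^\ell\gamma|}
\end{array} \]
\item[\textup{(4)}] $|\alpha|=|\beta|=1$ and $G\cong\Z_2$.
\end{enumerate}
\end{maintheorem}

\begin{remark}
This is the main theorem of \cite{CW}, strengthened in Cases (1d)--(1f). In those
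cases \cite{CW} does not assert that $K\cong\Z$, and it identifies the listed
cyclic group only with the abelianization of $G$. The resulting bound there is
$\operatorname{rank}(G)\in\{1,2\}$.
\end{remark}

\begin{maincorollary}\label{cor:cyclic}
For a non-empty balanced digraph $\Lambda$ of girth at least~$4$, the group
$G_\Lambda(R)$ is either infinite or non-trivial and cyclic.
\end{maincorollary}

Cuno and Williams noted that this would follow from a negative answer to
\cite[Question~1.3]{CW}. The answer is in fact positive, as we show in a closing
excursion.

\section{The relation $a^\alpha=b^\beta$}\label{sec:relation}

We use two textbook tools: the normal form theorem for amalgamated free products
\cite[Chapter~IV, \S2]{LS}, and Schur's theorem that a group whose centre has
finite index has finite derived subgroup \cite[10.1.4]{Robinson}. We also quote
three facts about the one-relator group $K$. None of them concerns digraphs, and
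(a) and (c) are quoted in \cite{CW} as well.

\begin{prop}\label{prop:K}\leavevmode
\begin{enumerate}
\item[\textup{(a)}] \textup{(Magnus \cite{Magnus})} The elements $a$ and $b$ have
infinite order in $K$.
\item[\textup{(b)}] \textup{(Karrass, Magnus and Solitar \cite{KMS})} If $R$ is
not a proper power, then $K$ is torsion-free.
\item[\textup{(c)}] \textup{(Pride \cite[page~248]{Pride})} If
$\gp a\cap\gp b\neq1$ in $K$, then $\alpha\beta\neq0$ and $a^\alpha=b^\beta$
in~$K$.
\end{enumerate}
\end{prop}

In \cite{CW} the next lemma is derived from Pride's curvature theorem
\cite[Theorem~4]{Pride}. Since there is only one cycle, the amalgamation argument
that Higman \cite{Higman} used for his four-generator group is enough.

\begin{lemma}\label{lem:relation}
Let $\Lambda$ be unicyclic of girth at least~$4$. If $G_\Lambda(R)$ is finite,
then $\alpha\beta\neq0$ and $a^\alpha=b^\beta$ in $K$.
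\end{lemma}

\begin{proof}
By Proposition~\ref{prop:K}(c) it suffices to assume $\gp a\cap\gp b=1$ and show
that $G_\Lambda(R)$ is infinite.

Let $H_r$ be the group of an arbitrarily oriented path with vertices
$0,1,\dots,r$, where $r\geq1$. We claim that its generators have infinite order,
that $\gp{x_0}\cap\gp{x_r}=1$, and that $x_0,x_r$ freely generate a free group if
$r\geq2$. This holds for $H_1\cong K$. For $r\geq2$, induction shows that $H_r$ is
an amalgam of $H_{r-1}$ and a copy of $K$ along $\gp{x_{r-1}}\cong\Z$, and that no
non-trivial power of $x_0$ or $x_r$ lies in this subgroup. The normal form theorem
now gives the claim.

The cycle $C$ is a union of two paths of length at least~2 that share only their
ends. So $G_C(R)$ is an amalgam of their groups along a free group of rank~2, and
its generators have infinite order. We recover $\Lambda$ from $C$ by adding one
leaf at a time. Each step amalgamates a copy of $K$ along an infinite cyclic
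group, so all generators of $G_\Lambda(R)$ have infinite order.
\end{proof}

\section{Proving Theorem~\ref{thm:main}}

\subsection{Strategy}

The proof in \cite{CW} lists the possible digraphs and then identifies their
groups by means of an elimination lemma and eight separate calculations
\cite[Lemmas 3.1, 3.4--3.7, 3.9--3.12]{CW}. We identify the group before listing
the digraphs. Lemma~\ref{lem:cyclic} shows that it is cyclic, so its order is
given by the following determinant.

\begin{lemma}\label{lem:det}
Let $\Lambda$ be unicyclic of girth $n\geq4$, with $i$ inward and $j$ outward
arcs. Suppose that $d$ arcs of $C$ point one way round and $n-d$ the other, where
$0\leq d\leq n/2$. Then, up to sign, the relation matrix of
$G_\Lambda(R)^{\mathrm{ab}}$ has determinant
\begin{equation}\label{eq:D}
D=\alpha^i\beta^j\,(\alpha^{n-d}\beta^d-\alpha^d\beta^{n-d}).
\end{equation}
If $\alpha\beta\neq0$, then $|D|\neq1$, and so $G_\Lambda(R)$ is non-trivial.
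\end{lemma}

\begin{proof}
The row of an arc $(u,v)$ has $\alpha$ in column $u$ and $-\beta$ in column $v$.
Expanding along the column of a leaf removes the leaf and its arc, and contributes
a factor $\pm\alpha$ if the arc is inward and $\pm\beta$ if it is outward. We may
thus assume $\Lambda=C$. Order the vertices and arcs cyclically, and negate the
$d$ rows of the arcs that point backwards. Each row then has $\alpha,-\beta$
($n-d$ times) or $\beta,-\alpha$ ($d$ times) in its diagonal position and the
cyclically next one. Only two permutations contribute to the determinant, which is
$\alpha^{n-d}\beta^d+(-1)^{n-1}(-\beta)^{n-d}(-\alpha)^d$, as required.

If $d\geq1$, the two terms in the bracket in \eqref{eq:D} have the same parity, so
$D$ is even. If $d=0$ and $\alpha\beta\neq0$, they are non-zero $n$th powers and
cannot differ by~1.
\end{proof}

\subsection{The group is cyclic}\label{sec:cyclic}

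In this subsection we assume that $\Lambda$ is connected and has two distinct
non-adjacent vertices, that $G=G_\Lambda(R)$ is finite, that $\alpha\beta\neq0$,
and that $a^\alpha=b^\beta$ in $K$. The free product quotients in the next proof
are those of \cite[Lemmas 3.3 and 3.6]{CW}. What we add is the use of Schur's
theorem.

\begin{lemma}\label{lem:kill}\leavevmode
\begin{enumerate}
\item[\textup{(a)}] $(\alpha,\beta)=1$.
\item[\textup{(b)}] If $|\alpha|\geq2$, there is at most one source. If
$|\beta|\geq2$, there is at most one sink.
\item[\textup{(c)}] If $|\alpha|,|\beta|\geq2$ and there are a source $s$ and a
sink $t$, then $(s,t)$ is an arc, $K\cong\Z$, and $\delta_a=\delta_b=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e(v)$ be $|\alpha|$ if $v$ is a source, $|\beta|$ if $v$ is a sink, and
$(\alpha,\beta)$ otherwise. Note that $R(x,1)=x^\alpha$ and $R(1,x)=x^{-\beta}$.
Hence, for distinct non-adjacent vertices $u,w$, sending all generators except
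$x_u,x_w$ to~1 maps $G$ onto $\Z_{e(u)}*\Z_{e(w)}$. As $G$ is finite, $e(u)=1$ or
$e(w)=1$. This proves (a), because $(\alpha,\beta)$ divides every $e(v)$. It
proves (b), because two sources, or two sinks, are never adjacent. It also shows
that $(s,t)$ is an arc in (c).

For the rest of (c), observe that $z=a^\alpha=b^\beta$ is central in $K$. Sending
$x_s$ to $a$, $x_t$ to $b$, and all other generators to~1 maps $G$ onto $K/\gp z$.
So this quotient is finite, and $[K,K]$ is finite by Schur's theorem. By (a), $R$
is not a proper power, so $K$ is torsion-free. Therefore $K$ is abelian, and
$K\cong\Z^2/\gp{(\alpha,-\beta)}\cong\Z$. Finally, the quotients
$K/\ncl{a^{\delta_a}}\cong\Z_{\delta_a}*\Z_{|\beta|}$ and
$K/\ncl{b^{\delta_b}}\cong\Z_{|\alpha|}*\Z_{\delta_b}$ are abelian, which forces
$\delta_a=\delta_b=1$.
\end{proof}

\begin{lemma}\label{lem:cyclic}
The group $G$ is cyclic.
\end{lemma}

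\begin{proof}
Fix a prime $p$. Let $S_v$ be the Sylow $p$-subgroup of $\gp{x_v}$, and let $S(p)$
be the subgroup generated by all the $S_v$. For an arc $(u,v)$ we have
$x_u^\alpha=x_v^\beta$. The Sylow $p$-subgroup of the group generated by this
element is
\[ S_u^{\,\alpha}=S_v^{\,\beta}, \]
where $S^k=\{x^k:x\in S\}$. Since $(\alpha,\beta)=1$, there are three
possibilities.
\begin{itemize}
\item $p\nmid\alpha\beta$. Then $S_u=S_v$ for every arc. By connectedness,
$S(p)=S_v\leq\gp{x_v}$ for every $v$, so $S(p)$ is central in $G$.
\item $p\mid\beta$ and $p\nmid\alpha$. Then $S_u=S_v^{\,\beta}$, so if $S_u\neq1$
it is a proper subgroup of $S_v$. Start at any $u$ with $S_u\neq1$ and follow arcs
forwards for as long as possible. The subgroups increase strictly, so the walk
ends, and it ends at a sink. By Lemma~\ref{lem:kill}(b) this sink $t$ is unique.
Hence $S(p)$ is trivial or equals $S_t\leq\gp{x_t}$.
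\item $p\mid\alpha$ and $p\nmid\beta$. Following arcs backwards shows in the same
way that $S(p)$ is trivial or equals $S_s\leq\gp{x_s}$, where $s$ is the unique
source.
\end{itemize}
Thus each $S(p)$ is a cyclic $p$-group. These groups commute with one another.
This is clear unless non-trivial groups of both the second and the third kind
occur, and then Lemma~\ref{lem:kill}(c) shows that $\gp{x_s,x_t}$ is a quotient of
$K\cong\Z$. So $G$ is generated by commuting cyclic groups of pairwise coprime
orders, and is cyclic.
\end{proof}

\subsection{Digraphs with at most one sink}

The lists of digraphs all come from the following observation, which is made in
the proof of \cite[Lemma~3.8]{CW}.

\begin{lemma}\label{lem:shape}
A unicyclic digraph of girth $n\geq4$ with at most one sink and no source leaf is
one of
\[ \Lambda(n),\quad \Lambda(n;\outw{m}),\quad \Lambda(n,d),\quad
   \Lambda(n,d;\outw{m}),\quad \Lambda(n;\inw{m},\outw{\ell}). \]
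If instead it has at most one source and no sink leaf, the same list applies with
all arrows reversed.
\end{lemma}

\begin{proof}
Every leaf is a sink, so there is at most one leaf, and the digraph is $C$ with at
most one tail. Viewed by itself, $C$ has as many sources as sinks. If there is no
tail, we therefore have $\Lambda(n)$ or $\Lambda(n,d)$.

If there is a tail, its leaf is the only sink. Read from $C$, the tail thus
consists of some inward arcs, possibly none, followed by at least one outward arc.
If $C$ by itself has no sink, we obtain $\Lambda(n;\outw{m})$ or
$\Lambda(n;\inw{m},\outw{\ell})$. Any sink of $C$ must be the vertex where the
tail is attached, and the first arc of the tail must then be outward. This gives
$\Lambda(n,d;\outw{m})$. Reversing all arcs proves the second statement.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The group $G$ is the free product of the groups of the components of $\Lambda$.
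These groups are finite, so no component has fewer arcs than vertices. Hence every
component is unicyclic, of girth at least~4. Lemma~\ref{lem:relation} gives
$\alpha\beta\neq0$ and $a^\alpha=b^\beta$ in $K$. By Lemma~\ref{lem:det} every
free factor is non-trivial, so $\Lambda$ is connected.

As $n\geq4$, the cycle has two non-adjacent vertices, and
Section~\ref{sec:cyclic} applies. Thus $(\alpha,\beta)=1$ and, with $i,j,d,D$ as
in Lemma~\ref{lem:det},
\[ G\cong\Z_{|D|},\qquad |D|\geq2. \]
Since $D\neq0$, we have $d<n/2$. We also have $\gamma\neq0$, for otherwise
$\beta=\varepsilon\alpha$ with $\varepsilon=\pm1$ and $\varepsilon^n=1$, and the
bracket in \eqref{eq:D} vanishes. It remains to read off the four cases, using the
bounds on sources and sinks in Lemma~\ref{lem:kill}(b).

\medskip\noindent\emph{Case \textup{(1)}.}
By Lemma~\ref{lem:kill}(c), a source and a sink must be adjacent. They cannot both
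be leaves, as $\Lambda$ would then be a single arc. So one of the two statements
of Lemma~\ref{lem:shape} applies. Adjacency excludes $\Lambda(n,d;\outw{m})$ and
$\Lambda(n,d;\inw{m})$, and forces $d=1$ or $\ell=1$ in the other digraphs having
such a parameter. This leaves the digraphs (a)--(f), for which, in order,
\[ (i,j,d)=(0,0,0),\ (0,m,0),\ (m,0,0),\ (0,0,1),\ (1,m,0),\ (m,1,0). \]
Substitution in \eqref{eq:D} gives the listed orders. In rows (d)--(f) there are a
source and a sink, so $\delta_a=\delta_b=1$ and $K\cong\Z$. The surjection
$K\to\Z$ given by $a\mapsto\beta$, $b\mapsto\alpha$ is then an isomorphism. In
each of these rows it sends the listed power of $a$ or $b$ to $D$, so the listed
quotient of $K$ is $\Z_{|D|}\cong G$.

\medskip\noindent\emph{Cases \textup{(2)} and \textup{(3)}.}
Let $|\alpha|=1$ and $|\beta|\geq2$. Deleting a source leaf removes an inward arc
and does not change $j$, $d$ or the set of sinks. So $\Lambda_s$ is on the first
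list of Lemma~\ref{lem:shape}. Multiplying \eqref{eq:D} by $\alpha^n=\pm1$ gives
$|D|=|\beta^j\eta_d|$, which is $|\beta^j\gamma|$ when $d=0$. This is the left
table. If $|\alpha|\geq2$ and $|\beta|=1$, then in the same way $\Lambda_t$ is on
the reversed list and $|D|=|\alpha^i\eta_d|$. This is the right table.

\medskip\noindent\emph{Case \textup{(4)}.}
Here \eqref{eq:D} gives $|D|\leq2$, so $G\cong\Z_2$. \qed

\begin{excursion}
Question~1.3 of \cite{CW} asks whether $K$ can be non-abelian when
$|\alpha|,|\beta|\geq2$, $(\alpha,\beta)=1$, $\delta_a=\delta_b=1$ and
$a^\alpha=b^\beta$ in $K$. The generating pairs of torus knot groups studied by
Zieschang \cite{Zieschang} and Collins \cite{Collins} suggest an example. Take
$R=ab^3ab^2ab^3ab$, so that $\alpha=4$, $\beta=-9$ and $\delta_a=\delta_b=1$. With
$g=ab^3$ and $h=g^2b^{-1}$ we have $R=h^2b^{-1}$. Hence $K\cong\pres{g,h}{g^2=h^3}$
is the non-abelian trefoil group, with $b=h^2$ and $a=gh^{-6}=g^{-3}$. Moreover
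$a^4=g^{-12}=h^{-18}=b^{-9}$. So the answer is yes. For this word,
Theorem~\ref{thm:main} shows that the digraphs in (1d)--(1f) give infinite groups.
\end{excursion}

\end{document}
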